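\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\CC{\mathbb C}
\def\LL{\mathbb L}
\def\MM{\mathbb M}
\def\EE{\mathbb E}
\def\I{\mathcal I}
\def\E{\mathcal E}
\def\G{\mathcal G}
\def\F{\mathcal F}
\def\M{\mathcal M}
\def\V{\mathcal V}
\def\B{\mathcal B}
\def\cC{\mathcal C}
\def\cZ{\mathcal Z}
\def\cH{\mathcal H}
\def\1{\mathbf 1}
\def\m{{\mathfrak m}}
\def\ga{{\mathfrak a}}
\def\gp{{\mathfrak p}}
\def\p{\partial}
\def\hat{\widehat}
\def\res{\operatorname{res}}

\title[Completeness of K-theoretic mirrors]
{K-theoretic mirrors of toric manifolds \\ represent all solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Givental's K-theoretic mirror integrals represent all solutions of the toric $q$-difference system. The toric manifold need not be Fano or compact, and no equivariant parameters are needed.

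The rank of the system turns out to be the Gram determinant of the weight matrix. For $|q|<1$ we construct that many cycles and show that the integrals over them form a basis of solutions. For compact manifolds we identify the integrals with periods of elliptic arrangements, and the rank with the number of critical points. For $|q|>1$ we obtain a basis by integrating with elliptic weights.
\end{abstract}

\maketitle

\section*{Givental's mirrors}

A good mirror should leave nothing out. In quantum cohomology, the oscillating integrals of a toric mirror represent {\em all} solutions of the hypergeometric system (see \cite[Theorem 1]{Gi} and \cite{Ir}). Of their K-theoretic counterparts, Theorem 2 of \cite{Gi} says only that they {\em satisfy} certain $q$-difference equations. The construction of the cycles, the convergence, and the number of solutions are left open there. We settle these questions.

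Let $X=\CC^N/\!/_\omega\mathbb T^K$ be a toric manifold, compact or not, of dimension $n=N-K>0$. Its weight matrix $\m=(m_{ij})$, with columns $m_j$, maps $\ZZ^N$ onto $\ZZ^K$. Put
\[ D(d)=\m^td,\qquad \LL=D(\ZZ^K),\qquad \MM=\ker\m=\LL^\perp , \]
and let $b_j\in\ZZ^N/\LL=\MM^*$ be the image of the basis vector $e_j$. The fan of $X$ subdivides the cone spanned by all $b_j$ into cones spanned by lattice bases chosen among the $b_j$. Hence:

\medskip
(S) {\em Every lattice point of the cone spanned by $b_1,\dots,b_N$ is their combination with non-negative integer coefficients.}
\medskip

\noindent This is all we use about $X$. The manifold is compact exactly when the cone is the whole space. Put
\begin{equation}\label{r}
 r=\det(\m\m^t)=[\ZZ^N:\LL\oplus\MM]=\sum_{|J|=n}\det(b_J)^2,
\end{equation}
where $b_J=(b_j)_{j\in J}$. The equalities follow by computing the index modulo $\MM$ and modulo $\LL$, and applying the Cauchy--Binet formula.

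The mirror family $\pi:(\CC^\times)^N\to(\CC^\times)^K$ is given by $Q^d=x^{D(d)}$. Its fibers $\hat X_Q$ carry the form $\Omega=\bigwedge d\ln x_j/\bigwedge d\ln Q_i$, and the mirror integrals are
\[ \I_\Gamma(Q)=\int_{\Gamma\subset\hat X_Q}E\,\Omega,\qquad
   E=e^{\textstyle\sum_{k>0}\sum_j x_j^k/k(1-q^k)} .\]
In Pochhammer's notation, $E=\prod_j(x_j;q)_\infty^{-1}$ for $|q|<1$, and $E=\prod_j(q^{-1}x_j;q^{-1})_\infty$ for $|q|>1$. Let $P_i=q^{Q_i\p_{Q_i}}$ and $U_j=P^{m_j}$. The {\em toric $q$-difference system} is $\Box_d\I=0$, $d\in\ZZ^K$, where
\[ \Box_d=\prod_j\ \prod_{0\le l<D_j(d)}(1-q^{-l}U_j)\ -\ Q^d\prod_j\ \prod_{0\le l<-D_j(d)}(1-q^{-l}U_j).\]
Write $D_q=\CC\langle Q^{\pm1},P^{\pm1}\rangle$ and $\M=D_q/\sum_d D_q\Box_d$. The {\em rank} of the system is the rank of $\M$ over $\CC[Q^{\pm1}]$.

We now describe the cycles, for $0<|q|<1$. The poles of $E$ lie on $\Delta=\bigcup_j\{x_j\in q^\ZZ\}$. A {\em circuit} is a primitive $d\in\ZZ^K$ for which $D(d)$ has minimal support. There are finitely many circuits, and we call $Q$ {\em regular} if $Q^d\notin q^\ZZ$ for all of them. Then at each point of $\hat X_Q$ the vectors $b_j$ with $x_j\in q^\ZZ$ are independent, so that $\Delta\cap\hat X_Q$ has normal crossings.

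A {\em vertex} of type $J$, $|J|=n$, is a point $v\in\hat X_Q$ with $v_j\in q^\ZZ$ for $j\in J$. Let $\tau_v$ be the small torus $|\ln(x_j/v_j)|=\epsilon$, $j\in J$, around $v$, oriented by the order of $J$. The lattice $\MM$ acts freely on $\hat X_Q$ by $x\mapsto q^kx$. Both the degree of $\hat X_Q\to(\CC^\times)^J$ and the index of $\MM$ in $\ZZ^J$ equal $|\det b_J|$. So the vertices form $r$ orbits.

An {\em edge} is a connected component of a curve $\{x_i=q^{l_i},\ i\in I\}$ in $\hat X_Q$, where $|I|=n-1$ and $l_i\in\ZZ$. It is a coset of a subgroup $\{t^h\mid t\in\CC^\times\}$, whose {\em direction} $\pm h\in\MM$ is primitive. Call the edge {\em two-sided} if $h$ has coordinates of both signs. Then $E$ decays at both ends of a thin tube around the edge. Removing from this tube a neighborhood of $\Delta$, we get a chain with the boundary $\sum\pm\tau_v$. The sum is over the vertices of the edge, and for $v$ of type $I\cup\{j\}$ the sign corresponds to the order $(I,j)$. Possibly infinite linear combinations of such sums will be called {\em boundaries}.

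Our cycles have the form
\[ \Gamma=\sum_v c(v)\,\tau_v,\]
where $c(v)\in\QQ$, and $c(q^kv)$ is a polynomial in $k\in\MM$ for each $v$. Call $\Gamma$ {\em invariant} if $q^k\Gamma-\Gamma$ is a boundary for all $k\in\MM$. Let $\cH$ be the $\QQ$-space of invariant cycles modulo boundaries.

Let $B$ be a ball of regular points whose translates by $q^{\ZZ^K}$ are disjoint, and let $\B$ be their union. Vertices, edges and cycles are carried along as $Q$ varies in $B$. Over $q^{\m k}B$, $k\in\ZZ^N$, we integrate along $q^k\Gamma$.

\medskip

{\tt Theorem 1.} {\em Let $X$ be any toric manifold as above, and $0<|q|<1$. Then the rank of the toric $q$-difference system and $\dim\cH$ are both equal to $r=\det(\m\m^t)$. For $\Gamma\in\cH$, the integral $\I_\Gamma=\sum_vc(v)\int_{\tau_v}E\,\Omega$ converges absolutely to a well-defined holomorphic solution on $\B$. If $\Gamma_1,\dots,\Gamma_r$ is a basis of $\cH$, then every holomorphic solution on $\B$ is uniquely written as
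\[ a_1(Q)\,\I_{\Gamma_1}(Q)+\cdots+a_r(Q)\,\I_{\Gamma_r}(Q) \]
with holomorphic $q$-periodic coefficients $a_i$. The same holds with ``meromorphic'' in place of ``holomorphic''.}

\medskip

{\tt Remarks.} (1) Theorem 2 of \cite{Gi} lists only the $K$ equations with $d$ running through a basis. Completeness can fail for that smaller system. For $\CC P^2$ blown up at two points, in the basis of the three $(-1)$-curves, each row of $\m$ has entries of both signs. So $\I=1$ satisfies the three equations. It violates $\Box_d\I=0$ for any $d\neq0$ with $D(d)\ge0$, while the integrals do not.

(2) The rank can exceed $\operatorname{rk}K^0(X)$ even for Fano $X$. For the Hirzebruch surface $F_k$ it is $k^2+4$.

(3) Similar integrals with an extra factor $x^\lambda$, $\lambda$ generic, go back to Aomoto and Kato \cite{Ao,AK}; see also Sabbah \cite{Sa}. The $q$-de Rham cohomology used below, the Jackson sums over orbits of vertices, and their count by squares of minors come from that theory. For toric manifolds, generic $\lambda$ corresponds to equivariant K-theory. There Ruan, Wen and Zhou \cite{RWZ} attach a series solution to each basis $b_J$, assuming $\m$ totally unimodular; Jackson integrals for grassmannians appear in \cite{GY}. In the non-equivariant case, Milanov and Roquefeuil \cite{MR}, who also report an earlier proposal of Iritani, express one Jackson integral through the $I$-function for Fano $X$ with $K=2$ and $q>1$. That suitable cycles should give a basis of solutions is expected in physics \cite{BDP}.

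(4) The case $\lambda=0$ of \cite{Gi} is resonant, and the Jackson sums no longer suffice. For $\CC P^1$ the vertices are $v_k=(q^k,q^{-k}Q)$ and $w_k=(q^kQ,q^{-k})$, and the two Jackson sums cancel, since $\sum_k(\tau_{v_k}+\tau_{w_k})$ is a boundary. A basis of $\cH$ is formed by $\sum_k\tau_{v_k}$ and $\sum_kk\,(\tau_{v_k}+\tau_{w_k})$.

\medskip

The next two sections prove Theorem 1. Afterwards we turn to non-regular $Q$, to $|q|>1$, and to critical points.

\section*{The $D_q$-module and its rank}

Let $T_j=q^{x_j\p_{x_j}}$ and $\1=(1,\dots,1)$. In this section we use only the equations $T_jE=(1-x_j)E$, so $E$ may be regarded as a symbol. They imply
\begin{equation}\label{basic}
 x^\alpha T^\beta E=\prod_jx_j^{\alpha_j}(x_j;q)_{\beta_j}\,E,\qquad
 x^{\alpha+e_j}E=(1-q^{-\alpha_j}T_j)\,x^\alpha E .
\end{equation}
Let $\E\subset\CC(x)E$ be the span of all $x^\alpha T^\beta E$, $\alpha,\beta\in\ZZ^N$. The rational function in (\ref{basic}) has the leading monomial $x^{\alpha+\beta}$ in the lexicographic order. Hence such elements with distinct $\alpha+\beta$ are linearly independent. We have increasing unions
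\[ \E=\bigcup_{l\ge0}\CC[x^{\pm1}]\,T^{-l\1}E=\bigcup_{l\ge0}\CC[T^{\pm1}]\,x^{-l\1}E .\]
The second is a union of free $\CC[T^{\pm1}]$-modules. Thus $\E$ is flat over the ring $R=\CC[T^k\mid k\in\MM]$. Let $\ga\subset R$ be the ideal generated by all $T^k-1$, and put
\[ \G=\E/\ga\E .\]
This is the top $q$-de Rham cohomology of the mirror family. It is a $D_q$-module, with $Q^d$ acting as $x^{D(d)}$ and $U_j$ as $T_j$. By (\ref{basic}), $\Box_dE=0$ in $\G$, which is the computation made in \cite{Gi}.

\medskip

{\tt Lemma 1.} {\em For $|q|\ne1$, the map $\M\to\G$, $1\mapsto E$, is an isomorphism.}

\medskip

{\tt Proof.} We localize both $\CC[P^{\pm1}]$-modules at an arbitrary point $P_0\in(\CC^\times)^K$. Write $|U_j(P_0)|=|q|^{\nu_j}$. Since $\sum\nu_jb_j=0$, the lattice point $\sum\lceil\nu_j\rceil b_j$ lies in the cone spanned by the $b_j$. By (S), there is $D=D(d)$ with all $D_j\le\lceil\nu_j\rceil$. Then $1-q^{-l}U_j$ is invertible at $P_0$ for every $l<D_j$. By (\ref{basic}), the localization of $\G=\varinjlim\CC[P^{\pm1}]\,x^{-l\1}E$ is therefore free with the generator $x^DE$.

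For any $D'=D(d')$, the relation $Q^{d'}\Box_{d-d'}=0$ in $\M$ reads
\[ \prod_j\prod_{D'_j\le l<D_j}(1-q^{-l}U_j)\cdot Q^{d'}=\prod_j\prod_{D_j\le l<D'_j}(1-q^{-l}U_j)\cdot Q^{d}.\]
The factor on the left is invertible at $P_0$. So the localization of $\M$ is generated by $Q^d$, which maps to the free generator $x^DE$. \qed

\medskip

Since $\LL\perp\MM$, the operators $x^DT^k$ with $D\in\LL$, $k\in\MM$ span a commutative algebra $S=\CC[Q^{\pm1}]\otimes R$.

\medskip

{\tt Lemma 2.} {\em For every $q\ne0$, the $S$-module $\E$ has rank $r$.}

\medskip

{\tt Proof.} Let $F$ be the fraction field of $S$, and $V=F\otimes_S\E$. Let $\nu$ run through representatives of $\ZZ^N/(\LL\oplus\MM)$. The leading monomials show that the $r$ elements $x^\nu E$ are independent over $S$. We prove that they span $V$.

First, $\dim V<\infty$, by Bernstein's growth argument. The elements $x^\alpha T^\beta E$ with all $|\alpha_j|,|\beta_j|\le t$ span a space of dimension $O(t^N)$, while the number of monomials of such size in $S$ grows as a positive multiple of $t^N$. This bounds the number of $S$-independent elements.

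Equip $F$ with the degree function for which $\deg x_j=\deg T_j=1$. Let $\ell:V\to F$ be a non-zero $F$-linear function. We must show that some $\ell(x^\nu E)\neq0$. For $w=(\alpha,\beta)\in\ZZ^{2N}$ put
\[ H(w)=\deg\ell(x^\alpha T^\beta E)-\sum_j(\alpha_j+\beta_j)\ \in\ \ZZ\cup\{-\infty\}.\]
This function is periodic with respect to $\LL\times\MM$. So it depends only on the orthogonal projection $\bar w=(\bar\alpha,\bar\beta)$ of $w$ to $\MM_{\mathbb R}\times\LL_{\mathbb R}$. These projections form a lattice, and
\begin{equation}\label{orth} \textstyle\sum_j\bar\alpha_j\bar\beta_j=0. \end{equation}
The operators $x_j^{\pm1},T_j^{\pm1}$ act on $V$ semilinearly with respect to automorphisms of $F$ which preserve the degree. In a fixed basis of $V$, each of them raises the maximal degree of the coordinates by at most a constant. Hence $H(w)\le C(1+\|\bar w\|)$. Finally, the relations $x^\alpha T^\beta(1-x_j-T_j)E=0$ give
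\begin{equation}\label{max}
\begin{split}
 H(w)&\le\max\{H(w-(e_j,0))-1,\ H(w+(-e_j,e_j))\},\\
 H(w)&\le\max\{H(w-(0,e_j))-1,\ H(w+(e_j,-e_j))\}.
\end{split}
\end{equation}

We claim that $H$ attains its maximum. For small $\epsilon>0$, let $w$ be a maximum point of $H(w)-\epsilon\|\bar w\|^2/2$. Then
\[ H(w+u)-H(w)\le\epsilon(\langle\bar w,u\rangle+1)\quad\text{whenever }\|u\|^2\le2 .\]
By the first line of (\ref{max}), either $\bar\alpha_j\le1-1/\epsilon$ or $\bar\alpha_j-\bar\beta_j\le1$. The second line gives the same with $\bar\alpha_j,\bar\beta_j$ interchanged. Applying this to the larger of the two numbers, we find for each $j$ that
\[ \text{either}\quad\bar\alpha_j,\bar\beta_j\le1-1/\epsilon,\qquad\text{or}\quad|\bar\alpha_j-\bar\beta_j|\le1 .\]
In the first case $\bar\alpha_j\bar\beta_j\ge(1/\epsilon-1)^2$, and in the second $\bar\alpha_j\bar\beta_j\ge-1/4$. By (\ref{orth}), the first case does not occur for small $\epsilon$, and $\|\bar w\|^2=\|\bar\alpha-\bar\beta\|^2\le N$. Letting $\epsilon\to0$, we see that $H$ is bounded by its maximum over the finite set $\|\bar w\|^2\le N$. This proves the claim.

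By (\ref{max}), the set of maximum points of $H$ is invariant under the shifts $\pm(e_j,-e_j)$. It is also invariant under $\LL\times\MM$. Hence it contains one of the points $(\nu,0)$, and $\ell(x^\nu E)\ne0$. \qed

\medskip

{\tt Lemma 3.} {\em For $|q|\ne1$, the rank of $\G$ over $\CC[Q^{\pm1}]$ is at most $r$. Outside a countable union of subvarieties of codimension $\ge2$ in $(\CC^\times)^K$, the fibers $\G_Q$ of this module have dimension at most $r$.}

\medskip

{\tt Proof.} Any $f_0,\dots,f_r\in\E$ satisfy a non-trivial relation $\sum s_if_i=0$ over $S$. Take the largest $l$ such that all $s_i\in\ga^lS$. By flatness, $\ga^l\E/\ga^{l+1}\E=(\ga^l/\ga^{l+1})\otimes_\CC\G$. So the terms of order $l$ give a non-trivial relation over $\CC[Q^{\pm1}]$ between the images of the $f_i$ in $\G$.

Next, $\G$ has no $\CC[Q^{\pm1}]$-torsion. Indeed, the direct limit in the proof of Lemma 1 embeds $\G$ into $\CC(P)E$, where
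\[ Q^d\,\psi(P)E=\psi(q^{-d}P)\prod_j(U_j;q^{-1})_{D_j(d)}\,E .\]
Order the group $\ZZ^K$ so that some $K$ independent columns $m_j$ are positive. Then $Q^d$ shifts the leading exponent of $\psi\ne0$ by $(\sum_{m_j>0}m_jm_j^t)\,d$. The matrix here is positive definite, so the elements $Q^d\psi E$ are linearly independent.

Consequently, any $r+1$ elements of $\G$ satisfy a relation whose coefficients have no common factor. Their common zeros have codimension $\ge2$. It remains to apply this to all $(r+1)$-tuples from a countable set spanning $\G$. \qed

\medskip

By Lemma 1, solutions $\I$ on $\B$ are the same as $\CC[Q^{\pm1}]$-linear maps $\ell$ from $\G$ to functions on $B$. The correspondence is
\begin{equation}\label{sol} \I(q^{\m k}Q)=\ell(T^kE)(Q),\qquad k\in\ZZ^N,\ Q\in B. \end{equation}
Multiplying $\ell$ by a function on $B$ multiplies $\I$ by a $q$-periodic function.

\section*{Residues}

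Let $0<|q|<1$ and $Q\in B$. Denote by $\cC_0$ and $\cC_1$ the complex vector spaces whose bases are the vertices and the two-sided edges. Let $\p:\cC_0\to\cC_1$ send a vertex to the sum of the two-sided edges through it, with the signs specified earlier, and put $\cZ=\ker\p$. These are $R$-modules, with $T^k$ acting as the translation by $q^{-k}$. They are defined over $\QQ$ and do not depend on $Q\in B$. We have $\cC_0\cong R^r$, while $\cC_1$ has one summand $R/(T^h-1)$ for each orbit of two-sided edges of direction $\pm h$. A hat over a module will denote the $\ga$-adic completion. Thus $\hat R$ is a ring of formal power series in $n$ variables, and $\hat\cZ=\ker(\hat\cC_0\to\hat\cC_1)$.

The coefficients $c(v)$ of a cycle define a linear function $c$ on $\cC_0$. It is polynomial on the orbits exactly when it vanishes on $\ga^l\cC_0$ for some $l$, and then it extends to $\hat\cC_0$. The cycle is a boundary exactly when $c(\cZ)=0$, and so it is invariant exactly when $c(\ga\cZ)=0$. By the Artin--Rees lemma, $\cZ\cap\ga^l\cC_0\subset\ga\cZ$ for large $l$, so every linear function on $\cZ/\ga\cZ$ comes from some $c$. Therefore
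\begin{equation}\label{H} \cH\otimes\CC=(\cZ/\ga\cZ)^*=(\hat\cZ/\ga\hat\cZ)^*. \end{equation}

Put $\mu(x)=\max(0,\ln|x_1|,\dots,\ln|x_N|)$. All estimates below are made {\em away from $\Delta$}, i.e. at a fixed positive distance from $\Delta$ in the coordinates $\ln x_j$. This includes all the tori $\tau_v$. The letters $C,\delta$ denote positive constants, locally uniform in $Q$. Away from $\Delta$ we have
\begin{equation}\label{est}
 \sum_{l\in\ZZ}\left|\ln\frac{|1-q^lx_j|}{\max(1,|q^lx_j|)}\right|\le C,
 \qquad\text{whence}\quad |E(x)|\le Ce^{-\delta\mu(x)^2}.
\end{equation}
Indeed, the sum is $q$-periodic in $x_j$ and converges geometrically.

Suppose that the poles of a function $f$ lie on the hypersurfaces $x_j=q^l$ with $l\le l_0$. This holds for each $f\in\E$ with some $l_0$. If $v$ has type $J$ and $\int_{\tau_v}f\Omega\neq0$, then $|v_j|\ge|q|^{l_0}$ for all $j\in J$. Since $b_J$ is a basis over $\QQ$, it follows that
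\begin{equation}\label{cone} \|\ln|v|\,\|\le C(1+\mu(v)), \end{equation}
where $C$ depends on $l_0$ but not on $f$. By (\ref{est}) and (\ref{cone}), for $f\in\E$ the coefficients of the series
\[ \res f=\sum_v\Big(\int_{\tau_v}f\,\Omega\Big)\,v \]
have Gaussian decay along each orbit. So the series converges in each finite-dimensional space $\cC_0/\ga^l\cC_0$. It defines an $R$-linear map $\res:\E\to\hat\cC_0$, holomorphic in $Q$, and $\int_\Gamma f\Omega=c(\res f)$.

Consider the tube around a two-sided edge of direction $h$, and a cross-section $\sigma$ of it which avoids $\Delta$. On $q^{th}\sigma$, $t\in\ZZ$, we have $\mu\ge\delta|t|-C$, so $\int_{q^{th}\sigma}f\Omega\to0$ as $t\to\pm\infty$. By Stokes' formula, $\p\res f=0$. Thus $\res$ maps $\E$ to $\hat\cZ$, and $\ga\E$ to $\ga\hat\cZ$. In view of (\ref{sol}) and (\ref{H}), {\em each $\Gamma\in\cH$ gives a well-defined holomorphic solution $\I_\Gamma$}.

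\medskip

{\tt Lemma 4.} {\em Let $Q\in B$ satisfy $\dim\G_Q\le r$. Then $\hat\cZ$ is a free $\hat R$-module of rank $r$, and $\res:\G_Q\to\hat\cZ/\ga\hat\cZ$ is an isomorphism.}

\medskip

{\tt Proof.} Let $\F\subset\hat\cZ$ be the $\hat R$-submodule generated by $\res\E$. We shall show that $\F$ is free and agrees with $\hat\cZ$ in codimension one.

\smallskip

{\em Step 1. Let $g$ be a rational function on $\hat X_Q$ whose poles are simple and lie on $\Delta$. If $|g|\le Ce^{-\delta\mu}$ away from $\Delta$, then $\res g\in\F$.}

For large $l$, the function $f_l=g\cdot T^{l\1}E$ is the restriction of an element of $\E$, since $g$ and $T^{l\1}E$ have no poles in common. Away from $\Delta$, the functions $T^{l\1}E$ are uniformly bounded by (\ref{est}), and they tend to $1$ locally uniformly. The bound (\ref{cone}) holds for all $f_l$ with the same constant. So the coefficients of $\res f_l$ are dominated by $Ce^{-\delta\|\ln|v|\|}$, and $\res f_l\to\res g$ in each space $\cC_0/\ga^s\cC_0$. The image of $\F$ in this space is a linear subspace, hence closed. Thus $\res g\in\bigcap_s(\F+\ga^s\hat\cC_0)$, which equals $\F$ by Krull's theorem.

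\smallskip

{\em Step 2. For each vertex $v$ we have $\prod_h(1-T^h)\,v\in\F$, with one factor for each two-sided edge through $v$, and $h$ its direction.}

Let $v$ have type $J$. The $n$ edges through $v$ have directions $h^j$, $j\in J$, where $h^j_j>0$ and $h^j_i=0$ for $i\in J\setminus\{j\}$. Take $s>0$ divisible by all non-zero $\det b_{J'}$, fix $q^{1/s}$, and consider the covering
\[ \hat X_\1\to\hat X_Q,\qquad y\mapsto vy^s .\]
If $\det b_{J'}\ne0$, then the image of $y$ is determined by the coordinates $y_j$, $j\in J'$. For a positive multiple $k^j$ of $h^j$ put
\[ \eta_j=d\ln\frac{y_j-1}{y_j-q^{-k^j_j/s}},\qquad \eta'_j=d\ln\frac{y_j-1}{y_j}.\]
Take the wedge product over $j\in J$ of the forms $\eta_j$ (with $k^j=h^j$) for the two-sided edges and $\eta'_j$ for the others. Let $g\Omega$ be its trace under the covering. The poles of $g$ are simple and lie on $\Delta$. Residues of a trace are sums of residues over preimages, so $\res g$ is a non-zero multiple of $\prod(1-T^{h^j})\,v$, the product being over the two-sided edges.

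To apply Step 1, write $\ln|y|=\sum t_jh^j$. Away from the poles, $\eta_j/d\ln y_j=O(e^{-|t_j|})$ and $\eta_j'/d\ln y_j=O(e^{-\max(t_j,0)})$. If an edge is not two-sided, all coordinates of its $h^j$ are non-negative. Hence
\[ \mu(vy^s)\le C\Big(1+\sum_{\text{two-sided}}|t_j|+\sum_{\text{others}}\max(t_j,0)\Big),\]
and $|g|\le Ce^{-\delta\mu}$ as required.

\smallskip

{\em Step 3. We have $\F_\gp=\hat\cZ_\gp$ for every prime $\gp\subset\hat R$ of height one.}

For primitive $h\in\MM$ the element $T^h-1$ is prime in $\hat R$, and it divides $T^k-1$ only if $k\in\ZZ h$. By Step 2, the module $W=(\hat\cC_0/\F)_\gp$ vanishes unless $\gp=(T^h-1)$, where $h$ is the direction of a two-sided edge. So assume this, and call the edges of direction $\pm h$ {\em $h$-edges}. Again by Step 2, $W$ is a vector space over the residue field $\kappa$ of $\gp$, spanned by the vertices lying on $h$-edges. The map $\p:W\to(\hat\cC_1)_\gp$ is onto, because each $h$-edge contains a vertex, and this vertex lies on no other $h$-edge. The dimension of $(\hat\cC_1)_\gp$ over $\kappa$ is the number of orbits of $h$-edges. We need $\p$ to be injective on $W$. For this it suffices to show that $v\in\kappa v'$ in $W$ whenever $v,v'$ lie on the same $h$-edge.

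Let $v,v'$ have types $I\cup\{j\}$ and $I\cup\{j'\}$, where $h_i=0$ for $i\in I$. Use the covering of Step 2, and lift $v'$ to a point $y'$ with $y'_i=1$ for $i\in I$. Put
\[ z=y_j^{\operatorname{sign}h_j},\qquad z'=(y_{j'}/y'_{j'})^{\operatorname{sign}h_{j'}} .\]
Choose the multiples $k^i$, $i\in I$, so that $h_{j'}$ divides $k^i_{j'}$. Let $g\Omega$ be the trace of
\[ \Big(\frac1{1-z}-\frac1{1-z'}\Big)\,d\ln z\wedge\bigwedge_{i\in I}\eta_i .\]
Away from the poles, the difference in parentheses is bounded. It decays exponentially in $\|\ln|y|\,\|$ when $\ln|y|$ lies in a narrow cone around the line $\mathbb Rh$, since there $z,z'$ are both large or both small. Outside this cone, the product of the bounded functions $\eta_i/d\ln y_i$ decays exponentially. So Step 1 applies to $g$.

The first fraction contributes to $\res g$ a non-zero multiple of $\prod_{i\in I}(1-T^{k^i})\,v$. The second contributes a combination of translates of $v'$ by sums of the vectors $(k^i_{j'}/h_{j'})h-k^i\in\MM$. Since $1-T^{k^i}\notin\gp$, we obtain $v\in\kappa v'$ in $W$.

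\smallskip

{\em Step 4.} By Step 2, $\F$ has rank $r$. The space $\F/\ga\F$ is a quotient of $\G_Q$, so by Nakayama's lemma $\F$ has at most $r$ generators. Hence $\F$ is free. As $\hat R$ is normal, $\F$ is the intersection of its localizations at the primes of height one. By Step 3, this intersection contains $\hat\cZ$. Thus $\F=\hat\cZ$, and $\G_Q$ maps onto the $r$-dimensional space $\hat\cZ/\ga\hat\cZ$. \qed

\medskip

{\tt Proof of Theorem 1.} By Lemma 3, Lemma 4 applies at all points of $B$ outside a countable union $\Xi$ of subvarieties of codimension $\ge2$. Hence $\dim\cH=r$ by (\ref{H}). For each $Q\in B\setminus\Xi$ there are $f_1,\dots,f_r\in\G$ with $\det(\int_{\Gamma_i}f_k\Omega)\ne0$ at $Q$. So the rank of $\G\cong\M$, which is at most $r$, equals $r$. The maps $f\mapsto\int_{\Gamma_i}f\Omega$ then form a basis of the $\CC[Q^{\pm1}]$-linear maps from $\G$ to meromorphic functions on $B$. By (\ref{sol}), this is the statement about meromorphic solutions. For a holomorphic solution, the coefficients $a_i$ are holomorphic near each $Q\notin\Xi$, by Cramer's rule. Since $\Xi$ contains no piece of a hypersurface, they have no poles. \qed

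\section*{Elliptic mirrors}

For $|q|\ne1$ let $\EE=\CC^\times/q^\ZZ$. The mirror family descends to a family $\bar\pi:\EE^N\to\EE^K$ of abelian varieties $A_Q=\hat X_Q/q^\MM$, and $\Delta$ to the ample divisor $\bar\Delta=\sum_j\{x_j=1\}$. On each fiber, $\mathcal O(\bar\Delta)$ has no higher cohomology, and $h^0=\bar\Delta^n/n!=r$ by (\ref{r}). Hence
\[ \V=\bar\pi_*\mathcal O(\bar\Delta) \]
is a vector bundle of rank $r$ with the fibers $H^0(A_Q,\mathcal O(\bar\Delta))$. Holomorphic solutions also form a sheaf on $\EE^K$: its sections over an open set are the solutions on the preimage of this set in $(\CC^\times)^K$.

\medskip

{\tt Theorem 2.} {\em Let $X$ be compact and $0<|q|<1$. Then the sheaf of holomorphic solutions is isomorphic to $\V^*$ on the whole of $\EE^K$. Near regular points it is generated by the integrals $\I_\Gamma$ over the preimages $\Gamma\subset\hat X_Q$ of compact $n$-cycles $\gamma\subset A_Q\setminus\bar\Delta$. These integrals are periods of a logarithmic form:}
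\[ \int_\Gamma E\,\Omega=\int_\gamma\Big(\sum_{k\in\MM}E(q^kx)\Big)\,\Omega .\]

{\tt Proof.} Since $X$ is compact, $\mu(x)\ge\delta\|\ln|x|\,\|-C$ on $\hat X_Q$. By (\ref{est}), for $f\in\E$ the series $\Sigma f=\sum_{k\in\MM}T^kf$ converges locally uniformly on $(\CC^\times)^N\setminus\Delta$. After multiplication by
\[ \Theta=\prod_j(x_j;q)_\infty(q/x_j;q)_\infty \]
it converges everywhere, by Cauchy's formula. So $\Sigma$ maps $\G$ to sections of the pull-back of $\V$ to $(\CC^\times)^K$.

These sections span every fiber. Indeed, elements of the fiber are theta functions on $\hat X_Q$ divided by $\Theta$, and Laurent expansion shows that the theta series $\Sigma(x^\nu/\Theta)$ span it. The function $x^\nu/\Theta$ is the limit of the elements $x^\nu E/\prod_j(q/x_j;q)_l$ of $\E$ as $l\to\infty$. By (\ref{est}), they are dominated by $C|x^\nu E|$ away from $\Delta$. So $\Sigma(x^\nu/\Theta)$ lies in the closure of the image of $\G$ in the fiber, and hence in the image.

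Thus $\Sigma$ maps $\G\otimes_{\CC[Q^{\pm1}]}\mathcal O$ onto $\V$ on each stalk. By Lemma 3, the kernel is a torsion module. Every linear map to $\mathcal O$ therefore factors uniquely through $\V$, and (\ref{sol}) gives the first claim.

For regular $Q$, the forms $\phi\,\Omega$ with $\phi\in H^0(A_Q,\mathcal O(\bar\Delta))$ are logarithmic along a divisor with normal crossings. By Deligne's theorem \cite[3.2.13--3.2.14]{De}, a non-zero logarithmic form on a smooth projective variety has a non-zero cohomology class on the complement of such a divisor. So the integrals over the cycles $\gamma$ span the fiber of $\V^*$. Finally, $\int_\Gamma f\Omega=\int_\gamma(\Sigma f)\,\Omega$ by absolute convergence. \qed

\medskip

For $|q|>1$ the function $E$ is entire, and $H_n(\hat X_Q)=\ZZ$, so compact cycles give just one solution. The roles of cycles and logarithmic forms are now exchanged. The idea of using elliptic weights in place of cycles is familiar from the work of Tarasov and Varchenko \cite{TV}. We view rational sections of $\V$ as $q$-periodic meromorphic functions of $x\in(\CC^\times)^N$. Denote by $\oint$ the integral over a compact torus $\{|x_j|=\rho_j\}$ in $\hat X_Q$ with all $\rho_j>1$.

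\medskip

{\tt Theorem 3.} {\em Let $X$ be any toric manifold as above, and $|q|>1$. Let $\phi_1,\dots,\phi_r$ be a basis of rational sections of $\V$. Then the integrals $\oint E\,\phi_i\,\Omega$ extend meromorphically to $(\CC^\times)^K$. They form a basis of meromorphic solutions over the field of $q$-periodic functions, and the rank of the system is again $r$.}

\medskip

{\tt Proof.} The sets $O_l=\pi\{x:|x_j|>|q|^l\text{ for all }j\}$, $l\in\ZZ$, are open, connected and nested, and they exhaust $(\CC^\times)^K$. The algebra $D_q$ acts on the field $\mathbb F$ of functions meromorphic on some $O_l$.

Let $\phi$ be a rational section of $\V$, and $f\in\CC[x^{\pm1}]\,T^{-l\1}E$. Where all $|x_j|>|q|^l$, the zeros of $f$ cancel the poles of $\phi$ along $\Delta$, and only poles along fibers of $\pi$ remain. Integrating $f\phi\,\Omega$ over a torus with all $\rho_j>|q|^l$, we get a meromorphic function $\ell_\phi(f)$ on $O_l$. It does not depend on the torus, because the admissible vectors $\ln\rho$ form a convex set. Since $\phi$ is periodic, $\ell_\phi(T^kf)=P^{\m k}\ell_\phi(f)$ in $\mathbb F$. So $\ell_\phi:\G\to\mathbb F$ is a homomorphism of $D_q$-modules.

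The vector $Y$ of its values on a basis of $\CC(Q)\otimes\G$ satisfies $Y(Q)=A(Q)\,Y(q^{\m\1}Q)$ with a rational matrix $A$. As $q^{\m\1}O_{l-1}=O_l$, this equation continues $Y$, and with it all $\ell_\phi(f)$, meromorphically to $(\CC^\times)^K$.

Take a general $Q\in O_0$. If a combination $\phi$ of the $\phi_i|_{\hat X_Q}$ satisfies $\oint x^\nu E\phi\,\Omega=0$ for all $\nu$, then all Fourier coefficients of $E\phi$ on the torus vanish, and $\phi=0$. So the $r$ maps $\ell_{\phi_i}$ are independent over meromorphic functions. By Lemma 3, $\G\cong\M$ has rank $r$, and the homomorphism defined by any solution is a unique combination of the $\ell_{\phi_i}$ with meromorphic coefficients. By uniqueness, the coefficients are $q$-periodic. \qed

\section*{Critical points}

As computed in \cite{Gi}, the critical points of the phase function in the limit $q\to1$ correspond to the solutions $P\in(\CC^\times)^K$, with all $U_j(P)\ne1$, of the equations
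\begin{equation}\label{crit} Q_i=\prod_j(1-U_j(P))^{m_{ij}},\qquad i=1,\dots,K. \end{equation}

{\tt Theorem 4.} {\em Let $X$ be compact, and $Q^d\ne1$ for all circuits $d$. Then (\ref{crit}) has exactly $r$ solutions, counted with multiplicities.}

\medskip

{\tt Proof.} At $q=1$ the module $\E$ is the ring of regular functions on $Y=(\CC\setminus\{0,1\})^N$, with $T_j=1-x_j$. The solutions of (\ref{crit}) form the fiber of the map $Y\to\operatorname{Spec}S$ over the point $(Q,\ga)$. By Lemma 2, this map has degree $r$. We check that it is proper over the open set where $Q^d\neq1$ for all circuits.

Consider a punctured arc in $Y$ whose image has a limit in this set. Let $\xi_j$ and $\zeta_j$ be the orders of poles of $x_j$ and $1-x_j$ on the arc, zeros being counted negatively. Then $\xi\in\MM$ and $\zeta\in\LL$, so
\[ 0=\sum_j\xi_j\zeta_j=\sum_j\max(\xi_j,0)^2 .\]
Hence $\xi\le0$, and $\xi=0$ because $X$ is compact. If $\zeta\ne0$, then $x_j\to1$ on the support of $\zeta$. This support contains that of $D(d)$ for some circuit $d$, so $Q^d\to1$, which is excluded. Thus the arc has a limit in $Y$.

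A proper map of smooth affine varieties of the same dimension is finite and flat. So each of its fibers has length $r$. \qed

\medskip

For a compact toric manifold, therefore, the number of independent cycles, the rank of the system, and the number of critical points agree in K-theory just as they do in cohomology. Their common value is $\det(\m\m^t)$.

Two questions are not addressed here. One is to match our cycles with individual Lefschetz thimbles as $q$ tends to a root of unity. The other is to extend the results to the super-bundles of \cite{Gi}, whose integrands have Pochhammer symbols in the numerator as well.

\end{document}
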